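\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title[Hodge sheaves and the $Z$-polynomial]{Hodge sheaves on fans and the $Z$-polynomial of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$Z$-polynomial, toric $g$-polynomial, $\gamma$-positivity, antiprisms, filtrations}
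\subjclass[2020]{52B05, 06A07, 14F43}

\begin{document}

\begin{abstract}
The $Z$-polynomial of a polytope is known to be unimodal when the polytope has an antiprism, a hypothesis that fails already in dimension $4$. We refine its $\gamma$-vector to a two-variable polynomial that interpolates between the toric $g$-polynomials of the polytope and of its dual, and we study the refinement using a filtration of the minimal extension sheaf. With no hypothesis on antiprisms, we prove that the $Z$-polynomial is $\gamma$-positive for all polytopes of dimension at most $9$ and for all simple or simplicial polytopes, and that it is unimodal for all polytopes of dimension at most $11$. The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several polynomial invariants of a polytope are Poincar\'e polynomials of pure sheaves on a fan. Their unimodality is usually deduced from the hard Lefschetz theorem, which needs the fan to be projective. This paper concerns an invariant whose natural fan need not be projective. Our aim is to obtain inequalities for it from filtrations on other fans that are.

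Let $P$ be a $d$-polytope. The invariants involved are the following:
\begin{itemize}
\item The \emph{toric $g$-polynomial} $g(P;t)$ was defined by Stanley \cite{Sta87}. Its coefficients are nonnegative by a theorem of Karu \cite{Kar04}.
\item The \emph{$Z$-polynomial} $Z(P;t)=\sum_k Z_kt^k$ was defined by Proudfoot \cite{Pro18}. It is built from the toric $g$-polynomials of the faces of $P$ and of the dual polytope $P^*$, and it is palindromic of degree $d+1$.
\item The \emph{$\gamma$-vector} of $Z(P;t)$ is given by
\[
Z(P;t)=\sum_i\gamma_i\,t^i(1+t)^{d+1-2i}.
\]
If every $\gamma_i$ is nonnegative, then $Z(P;t)$ is called \emph{$\gamma$-positive}. This implies unimodality.
\end{itemize}

Ferroni and Riccardi \cite{FR25} proved that $Z(P;t)$ is the toric $h$-polynomial of the poset of intervals of the face lattice of $P$. A polytope having this poset as its face lattice is an \emph{antiprism} of $P$. When an antiprism exists, hard Lefschetz shows that $Z(P;t)$ is unimodal. However, Dobbins \cite{Dob17} constructed a $4$-polytope without an antiprism. Thus unimodality of $Z(P;t)$ is in general an instance of Stanley's conjecture \cite[Section~4]{Sta87} on toric $h$-vectors of non-polytopal spheres. By comparison, $\gamma$-positivity is known for the $Z$-polynomials of all matroids \cite{FMSV24} and for the augmented Chow polynomials of all polytopes \cite{FFP26}.

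So we ask: \textit{Is the $Z$-polynomial of every polytope unimodal, or even $\gamma$-positive?} We do not answer this in full. We give a positive answer in the following cases, none of which assumes an antiprism.

\begin{thm}\label{t:main}
Let $P$ be a $d$-polytope.
\begin{enumerate}
\item If $d\leq 9$, or if $P$ is simple or simplicial, then $Z(P;t)$ is $\gamma$-positive. The same holds for joins of such polytopes.
\item If $d\leq 11$, then $Z(P;t)$ is unimodal.
\item For every $d$, the numbers $\gamma_1,\gamma_2,\gamma_3$ and $\gamma_{\lfloor d/2\rfloor}$ are nonnegative, and $Z_{k-1}\leq Z_k$ whenever $k\leq\min(5,(d+1)/2)$.
\end{enumerate}
\end{thm}

Our method shares its setting with work of Tsang \cite{Tsa22}. He explains multivariable refinements of combinatorial invariants by filtrations of pure sheaves that are defined cone by cone, and he derives inequalities from hard Lefschetz. Here the refinement also has to be found. It is the \emph{mixed $\gamma$-polynomial} of the next theorem.

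\begin{thm}\label{t:mixed}
To each $d$-polytope $P$ one can attach a polynomial $\gamma(P;u,v)=\sum\gamma_{a,b}u^av^b$ of degree at most $d/2$, depending only on the face lattice, such that
\begin{gather*}
\gamma(P;u,0)=g(P;u),\qquad \gamma(P^*;u,v)=\gamma(P;v,u),\\
Z(P;t)=(1+t)^{d+1}\,\gamma\Big(P;\frac{t}{(1+t)^2},\frac{t}{(1+t)^2}\Big).
\end{gather*}
It is multiplicative under joins. The coefficient $\gamma_{a,b}$ is nonnegative in each of the following cases:
\begin{enumerate}
\item $\min(a,b)\leq 1$;
\item $a+b=\lfloor d/2\rfloor$;
\item $P$ is simple or simplicial.
\end{enumerate}
\end{thm}

In particular $\gamma_i=\sum_{a+b=i}\gamma_{a,b}$. We construct $\gamma(P;u,v)$ by reading an identity of Kalai (see \cite{Bra06}) as a differential equation. The change of variables we use is a form of Bailey's substitution for Appell's function $F_4$. For case~(1), we define a filtration of the minimal extension sheaf by subsheaves, resembling Tsang's Hodge filtration, and compare it with the Lefschetz decomposition. For case~(3), we give a closed formula in terms of the $g$-vector. Its specialization at $u=0$ computes the toric $g$-polynomial of a simple polytope, for which a different formula appears in \cite{EHR25}.

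\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the results we quote.
\item Section~\ref{sec:mixed} constructs the mixed $\gamma$-polynomial and derives its recursions.
\item Section~\ref{sec:hodge} introduces the Hodge sheaves and interprets $\gamma_{a,1}$ as a rank.
\item Section~\ref{sec:simplicial} treats simplicial polytopes and completes the proof of Theorem~\ref{t:mixed}.
\item Section~\ref{sec:Z} proves Theorem~\ref{t:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones}
All cones are pointed and polyhedral. We write $o$ for the zero cone and $\tau\leq\sigma$ when $\tau$ is a face of $\sigma$. The quotient cone $\sigma/\tau$ has face lattice $[\tau,\sigma]$. The dual cone $\sigma^\vee$, taken relative to the span of $\sigma$, has the opposite face lattice to that of $\sigma$. Its faces are the cones $(\sigma/\tau)^\vee$, with quotients $\tau^\vee$.

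We identify a $d$-polytope with the cone $\sigma$ over it, and we always write
\[
n=\dim\sigma=d+1.
\]
Dual polytopes correspond to dual cones, and joins correspond to products of cones.

Invariants of face lattices with values in a commutative ring form an associative algebra under the convolution
\[
(f*f')(\sigma)=\sum_{\tau\leq\sigma}f(\tau)f'(\sigma/\tau).
\]
The unit $\varepsilon$ takes the value $1$ on $o$ and $0$ on all other cones. An invariant with $f(o)=1$ is invertible. We let $\zeta$ be the constant invariant $1$. The rule $f^\iota(\sigma)=(-1)^nf(\sigma)$ defines an automorphism of the algebra.

\subsection{The toric $g$-polynomial and the $Z$-polynomial}
The polynomial $g(\sigma;t)=\sum_ag_a(\sigma)t^a$ is determined by $g(o;t)=1$, the bound $\deg g(\sigma;t)<n/2$ for $n>0$, and
\begin{equation}\label{eq:gdef}
t^ng(\sigma;t^{-1})=\sum_{\tau\leq\sigma}g(\tau;t)(t-1)^{n-\dim\tau}.
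\end{equation}
It equals $1$ on simplicial cones and is multiplicative on products. Stanley's inversion formula \cite[Section~8]{Sta92} states that for $n>0$,
\begin{equation}\label{eq:inversion}
\sum_{\tau\leq\sigma}(-1)^{n-\dim\tau}g(\tau;t)\,g((\sigma/\tau)^\vee;t)=0.
\end{equation}

\begin{defn}[\cite{Pro18}]
The \emph{$Z$-polynomial} of $\sigma$ is
\[
Z(\sigma;t)=\sum_{\tau\leq\sigma}t^{\dim\tau}g(\tau;t^{-1})\,g((\sigma/\tau)^\vee;t).
\]
\end{defn}

\subsection{The minimal extension sheaf}
Suppose that $P\subseteq\R^d$ contains the origin in its interior, with $d\geq1$, and let $\Delta$ be its face fan. The maximal cones of $\Delta$ correspond to the facets of $\sigma$ and have the same face lattices. Let $A$ be the ring of polynomial functions on $\R^d$, with linear functions in degree $1$. Let $\cA$ be the sheaf of conewise polynomial functions on $\Delta$, and let $\ell\in\cA(\Delta)$ be a strictly convex conewise linear function. For a graded $A$-module $N$, we write $\ov N$ for its quotient by the ideal of positive-degree polynomials.

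The minimal extension sheaf $\cL$ on $\Delta$ is a sheaf of graded $\cA$-modules. We need the following facts about it.

\begin{thm}[\cite{BBFK02,BL03,Kar04}]\label{t:karu}
\leavevmode
\begin{enumerate}
\item For $\tau\in\Delta$, the stalk $\cL(\tau)$ is a free $\cA(\tau)$-module with $g_j(\tau)$ generators of degree $j$.
\item The $A$-module $\cL(\Delta)$ is free, and $\ov{\cL(\Delta)}$ lies in degrees $0,\dots,d$.
\item For $j\leq d/2$, multiplication by $\ell^{d-2j}$ is an isomorphism from $\ov{\cL(\Delta)}^{\,j}$ to $\ov{\cL(\Delta)}^{\,d-j}$. The kernel of $\ell^{d-2j+1}$ on $\ov{\cL(\Delta)}^{\,j}$ has dimension $g_j(\sigma)$.
\end{enumerate}
In particular, $g_j(\sigma)\geq0$ for every cone $\sigma$ and every $j$.
\end{thm}

\section{The mixed \texorpdfstring{$\gamma$}{gamma}-polynomial}\label{sec:mixed}

\subsection{A differential equation}
Define
\[
G(\sigma;x)=\sum_ag_a(\sigma)(x-1)^ax^{n-a}.
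\]
For $x=1/(1-t)$ we have
\begin{equation}\label{eq:Gt}
G(\sigma;x)=\frac{g(\sigma;t)}{(1-t)^n},\qquad
G(\sigma;1-x)=(-1)^n\,\frac{t^ng(\sigma;t^{-1})}{(1-t)^n}.
\end{equation}
Hence \eqref{eq:gdef} and \eqref{eq:inversion} become
\begin{equation}\label{eq:Gprops}
G(1-x)=G(x)^\iota*\zeta,\qquad G(x)^{-1}(\sigma)=(-1)^nG(\sigma^\vee;x).
\end{equation}
The polynomial $G(\sigma;x)$ has degree at most $n$. If $n>0$, then it vanishes to order at least $(n+1)/2$ at $x=0$.

We also define
\[
M(\sigma;z)=\begin{cases}(k+1)\,g_k(\sigma)\,z^k&\text{if }n=2k+1,\\ 0&\text{if $n$ is even.}\end{cases}
\]
The next statement is equivalent to Kalai's identity \cite{Bra06}, which extends a formula of McMullen for simplicial polytopes. We include a short proof.

\begin{prop}\label{p:ode}
We have $G'(x)=M(x^2-x)*G(x)$.
\end{prop}

\begin{proof}
Let $B(x)=G'(x)*G(x)^{-1}$. Then $B(o;x)=0$. For $n>0$,
\[
B(\sigma;x)=\sum_{o<\tau\leq\sigma}(-1)^{n-\dim\tau}G'(\tau;x)\,G((\sigma/\tau)^\vee;x)
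\]
has degree at most $n-1$. At $x=0$, the terms with $\tau<\sigma$ vanish to order at least $n/2$, and the term with $\tau=\sigma$ vanishes to order at least $(n-1)/2$.

Differentiating the first identity in \eqref{eq:Gprops} gives $B(1-x)=-B(x)^\iota$. So $B(\sigma;x)$ also vanishes to order at least $(n-1)/2$ at $x=1$. If $n$ is even, this forces $B(\sigma;x)=0$. If $n=2k+1$, it forces $B(\sigma;x)=c\,(x^2-x)^k$ for a constant $c$. Only $\tau=\sigma$ contributes to the coefficient of $x^k$, and it contributes $(-1)^k(k+1)g_k(\sigma)$. Thus $c=(k+1)g_k(\sigma)$.
\end{proof}

\subsection{The definition}
Let $H(x,y)=G(x)*G(y)^{-1}$. Explicitly,
\begin{equation}\label{eq:H}
H(\sigma;x,y)=\sum_{\tau\leq\sigma}(-1)^{n-\dim\tau}G(\tau;x)\,G((\sigma/\tau)^\vee;y).
\end{equation}
By Proposition~\ref{p:ode}, we have
\begin{equation}\label{eq:Hode}
\partial_xH=M(x^2-x)*H,\qquad -\partial_yH=H*M(y^2-y),\qquad H(y,y)=\varepsilon.
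\end{equation}
We introduce the algebraically independent rational functions
\[
u=\frac{x^2-x}{(x-y)^2},\qquad v=\frac{y^2-y}{(x-y)^2}.
\]

\begin{prop}\label{p:expansion}
There is a unique polynomial $\gamma(\sigma;u,v)$ with
\[
H(\sigma;x,y)=(x-y)^n\,\gamma(\sigma;u,v).
\]
For $n>0$, it is the sum of
\begin{equation}\label{eq:chain}
\prod_{i=1}^m(k_i+1)\,g_{k_i}(\tau_i/\tau_{i-1})
\int_{1>\theta_1>\dots>\theta_m>0}\ \prod_{i=1}^m\big(\theta_iu+(1-\theta_i)v-\theta_i(1-\theta_i)\big)^{k_i}\,d\theta
\end{equation}
over all chains $o=\tau_0<\dots<\tau_m=\sigma$ in which every $\tau_i/\tau_{i-1}$ has odd dimension $2k_i+1$. In particular, its degree is at most $(n-1)/2$.
\end{prop}

\begin{proof}
By \eqref{eq:Hode},
\[
H(x,y)=\varepsilon+\int_y^xM(z^2-z)*H(z,y)\,dz.
\]
We substitute this equation into itself repeatedly. The process terminates because $M(o;z)=0$, and it expresses $H(\sigma;x,y)$ as a sum of iterated integrals indexed by the stated chains. Put $z=y+\theta(x-y)$ in each integration variable. Then $dz=(x-y)\,d\theta$ and
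\[
z^2-z=(x-y)^2\big(\theta u+(1-\theta)v-\theta(1-\theta)\big).
\]
Each chain satisfies $m+2\sum_i k_i=n$, so the total power of $x-y$ is $n$.
\end{proof}

\begin{defn}
The polynomial $\gamma(\sigma;u,v)=\sum_{a,b}\gamma_{a,b}(\sigma)u^av^b$ is the \emph{mixed $\gamma$-polynomial} of $\sigma$. We set $\gamma_{a,b}=0$ if an index is negative.
\end{defn}

\begin{prop}\label{p:specializations}
The mixed $\gamma$-polynomial is multiplicative on products of cones, and
\begin{gather*}
\gamma(\sigma;u,0)=g(\sigma;u),\qquad\gamma(\sigma^\vee;u,v)=\gamma(\sigma;v,u),\\
Z(\sigma;t)=(1+t)^n\,\gamma\Big(\sigma;\frac{t}{(1+t)^2},\frac{t}{(1+t)^2}\Big).
\end{gather*}
\end{prop}

\begin{proof}
Since $g$ is multiplicative, so are $G$, $H$ and $\gamma$.

We have $G(0)=\varepsilon$, so $H(\sigma;x,0)=G(\sigma;x)=x^ng(\sigma;(x-1)/x)$. At $y=0$ we have $u=(x-1)/x$ and $v=0$. This gives the first identity. The second follows from the equality $H(\sigma^\vee;x,y)=(-1)^nH(\sigma;y,x)$, which is immediate from \eqref{eq:H}.

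For the third, take $y=1/(1-t)$ and $x=1-y$. By \eqref{eq:Gt} and \eqref{eq:H},
\[
H(\sigma;x,y)=(-1)^nZ(\sigma;t)/(1-t)^n.
\]
At this point $x-y=-(1+t)/(1-t)$ and $u=v=t/(1+t)^2$.
\end{proof}

\begin{prop}\label{p:top}
If $n-2(a+b)\in\{1,2\}$, then $\gamma_{a,b}(\sigma)\geq0$.
\end{prop}

\begin{proof}
A chain of length $m$ contributes a polynomial of degree at most $(n-m)/2$ in \eqref{eq:chain}, and $m\equiv n\pmod 2$. So only chains with $m=n-2(a+b)$ contribute to $\gamma_{a,b}$. They do so through the top homogeneous part of the integrand, which is $\prod_i(\theta_iu+(1-\theta_i)v)^{k_i}$. This has nonnegative coefficients, and the prefactor in \eqref{eq:chain} is nonnegative by Theorem~\ref{t:karu}.
\end{proof}

\subsection{Recursions}
Consider the operators
\begin{align*}
\cD_n&=n-2u\partial_u-2v\partial_v+(1+u-v)\partial_u,\\
\cD'_n&=n-2u\partial_u-2v\partial_v+(1-u+v)\partial_v.
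\end{align*}
We have $2x-1=(x-y)(1+u-v)$ and $1-2y=(x-y)(1-u+v)$. Thus, for any polynomial $\Phi(u,v)$, the chain rule gives
\begin{equation}\label{eq:chainrule}
\begin{split}
\partial_x\big((x-y)^n\Phi\big)&=(x-y)^{n-1}\cD_n\Phi,\\
-\partial_y\big((x-y)^n\Phi\big)&=(x-y)^{n-1}\cD'_n\Phi.
\end{split}
\end{equation}
Therefore \eqref{eq:Hode} translates into
\begin{equation}\label{eq:pde}
\cD_n\gamma(\sigma)=(M(u)*\gamma)(\sigma),\qquad\cD'_n\gamma(\sigma)=(\gamma*M(v))(\sigma).
\end{equation}

\begin{prop}\label{p:recursion}
For $a,b\geq0$, we have
\[
(b+1)\,\gamma_{a,b+1}(\sigma)=\sum_{j=0}^a\big(\rho_{j,b}(\sigma)-(n-2j-b)\,\gamma_{j,b}(\sigma)\big),
\]
where
\[
\rho_{j,b}(\sigma)=\sum_{k=0}^b\ \sum_{\substack{\tau\leq\sigma\\ \codim\tau=2k+1}}(k+1)\,g_k(\sigma/\tau)\,\gamma_{j,b-k}(\tau).
\]
\end{prop}

\begin{proof}
The coefficient of $u^jv^b$ in the second equation of \eqref{eq:pde} reads
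\[
(n-2j-b)\gamma_{j,b}+(b+1)(\gamma_{j,b+1}-\gamma_{j-1,b+1})=\rho_{j,b}.
\]
Sum this over $0\leq j\leq a$.
\end{proof}

Taking $b=0$, we obtain
\begin{equation}\label{eq:a1}
\gamma_{a,1}(\sigma)=\sum_{\codim\tau=1}\ \sum_{j\leq a}g_j(\tau)-\sum_{j\leq a}(n-2j)\,g_j(\sigma).
\end{equation}

\begin{example}
For the $3$-cube, $\gamma=1+4u+2v$ and $Z=1+10t+18t^2+10t^3+t^4$. For a $4$-polytope with $f_0$ vertices and $f_3$ facets,
\[
\gamma=1+(f_0-5)u+(f_3-5)v+g_2\cdot(u^2+uv+v^2).
\]
So in dimension $4$, the inequality $\gamma_2\geq0$ is equivalent to $g_2\geq0$.
\end{example}

\section{Hodge sheaves}\label{sec:hodge}

In this section we interpret \eqref{eq:a1}, using the notation of Theorem~\ref{t:karu}. The Hodge filtration of \cite{Tsa22} filters $\ov{\cL(\Delta)}$ by degree. We apply a similar truncation to the generators of each stalk, before passing to global sections.

\begin{defn}
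For $a\geq0$, the \emph{$a$-th Hodge sheaf} $\cH_a\cL$ is the subsheaf of $\cL$ with stalks
\[
\cH_a\cL(\tau)=\cA(\tau)\cdot\cL(\tau)^{\leq a}.
\]
\end{defn}

The restriction maps of $\cL$ preserve degrees and are compatible with those of $\cA$. Hence $\cH_a\cL$ is a sheaf of graded $\cA$-modules. By Theorem~\ref{t:karu}(1), its stalk at $\tau$ is free of rank $\sum_{j\leq a}g_j(\tau)$.

\begin{lem}\label{l:rank}
The rank of the $A$-module $\cH_a\cL(\Delta)$ is $\sum_\tau\sum_{j\leq a}g_j(\tau)$, where $\tau$ runs over the maximal cones of $\Delta$.
\end{lem}

\begin{proof}
The restriction map $\cH_a\cL(\Delta)\to\bigoplus_\tau\cH_a\cL(\tau)$ is injective, and $\cA(\tau)=A$ for maximal $\tau$. It remains to see that the cokernel is torsion. Let $f_\tau\in A$ be the product of linear forms defining the facets of $\tau$. If $s\in\cH_a\cL(\tau)$, then $f_\tau s$ restricts to zero on every proper face of $\tau$. It therefore extends by zero to a global section.
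\end{proof}

There is a second filtration, which comes from the Lefschetz operator. For each $j\leq d/2$, choose sections $e_{j,1},\dots,e_{j,g_j(\sigma)}\in\cL(\Delta)^j$ that lift a basis of the kernel in Theorem~\ref{t:karu}(3). By the Lefschetz decomposition, the sections
\begin{equation}\label{eq:basis}
\ell^me_{j,i},\qquad 0\leq m\leq d-2j,
\end{equation}
map to a basis of $\ov{\cL(\Delta)}$. Since $\cL(\Delta)$ is free, they form an $A$-basis of it. Let $N_a$ be the submodule spanned by the sections in \eqref{eq:basis} with $j\leq a$.

\begin{prop}\label{p:hodge}
We have $N_a\subseteq\cH_a\cL(\Delta)$ and
\[
\gamma_{a,1}(\sigma)=\rank_A\big(\cH_a\cL(\Delta)/N_a\big).
\]
\end{prop}

\begin{proof}
A global section of degree at most $a$ lies in $\cH_a\cL(\Delta)$. Also, $\cH_a\cL(\Delta)$ is a module over $\cA(\Delta)$, and $\ell\in\cA(\Delta)$. This proves the inclusion. The module $N_a$ is free of rank $\sum_{j\leq a}(d+1-2j)g_j(\sigma)$. Now compare Lemma~\ref{l:rank} with \eqref{eq:a1}.
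\end{proof}

\begin{cor}\label{c:one}
For every cone $\sigma$, we have $\gamma_{a,b}(\sigma)\geq0$ whenever $\min(a,b)\leq1$.
\end{cor}

\begin{proof}
If $n\leq1$, then $\gamma=1$. Otherwise, the case $b=0$ is Theorem~\ref{t:karu} and the case $b=1$ is Proposition~\ref{p:hodge}. The cases $a=0$ and $a=1$ follow by passing to $\sigma^\vee$.
\end{proof}

\begin{remark}
For a simplicial polytope, $\gamma_{1,1}\geq0$ is Barnette's lower bound on the number of facets \cite{Bar71}.
\end{remark}

\section{Simplicial polytopes}\label{sec:simplicial}

For integers $K\leq L$, we define numbers $c_b(K,L)$ as follows. Let $c_{-1}=0$. Let $c_0(K,L)$ be $1$ if $K=0$ and $0$ otherwise. For $b\geq1$, let $c_b(K,L)=0$ if $K\leq0$, and let
\begin{align}
c_b(K,L)&=\frac{L-K}{b}\binom{K-1}{b-1}\binom{L-1}{b-1}\label{eq:c1}\\
&=\binom{K-1}{b-1}\binom{L-1}{b}-\binom{K-1}{b}\binom{L-1}{b-1}\label{eq:c2}
\end{align}
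if $K\geq1$. For $0\leq k\leq m$, we set
\[
S_{k,m}(u,v)=\sum_{a,b\geq0}c_b(k-a,m-a)\,u^av^b.
\]
This polynomial has degree $k$ and nonnegative coefficients, and $S_{k,k}=u^k$.

\begin{lem}\label{l:S}
For $0\leq k<m$, we have $\cD_{k+m}S_{k,m}=m\,S_{k,m-1}+k\,S_{k-1,m}$, where the last term is omitted if $k=0$.
\end{lem}

\begin{proof}
We first check two identities for $K<L$ and $b\geq0$:
\begin{align}
c_{b-1}(K-1,L-1)&=c_b(K,L)-c_b(K-1,L)\label{eq:I}\\
&\qquad-c_b(K,L-1)+c_b(K-1,L-1),\notag\\
(K+L-2b-1)\,c_b(K,L)&=(L-1)\,c_b(K,L-1)+(K-1)\,c_b(K-1,L).\label{eq:II}
\end{align}
Both are immediate if $b=0$ or $K\leq0$, so let $b,K\geq1$.

For $K\geq2$, identity \eqref{eq:I} follows from \eqref{eq:c2} by applying Pascal's rule in each variable. For $K=1$, it reads $1=(L-1)-(L-2)$ if $b=1$, and $0=0$ if $b\geq2$.

For \eqref{eq:II}, we use \eqref{eq:c1} and $(L-1)\binom{L-2}{b-1}=(L-b)\binom{L-1}{b-1}$, together with the same identity for $K$. This reduces \eqref{eq:II} to
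\[
(K+L-2b-1)(L-K)=(L-b)(L-K-1)+(K-b)(L-K+1),
\]
which holds.

Now put $K=k-a$ and $L=m-a$. The coefficient of $u^av^b$ in $\cD_{k+m}S_{k,m}$ is
\[
(K+L+a-2b)\,c_b(K,L)+(a+1)\big(c_b(K-1,L-1)-c_{b-1}(K-1,L-1)\big).
\]
By \eqref{eq:I}, this equals
\[
(K+L-2b-1)\,c_b(K,L)+(a+1)\big(c_b(K,L-1)+c_b(K-1,L)\big).
\]
By \eqref{eq:II}, this in turn equals $m\,c_b(K,L-1)+k\,c_b(K-1,L)$, as required.
\end{proof}

\begin{prop}\label{p:simplicial}
If $\sigma$ is the cone over a simplicial polytope, then
\[
\gamma(\sigma;u,v)=\sum_{k<n/2}g_k(\sigma)\,S_{k,n-k}(u,v).
\]
\end{prop}

\begin{proof}
We induct on $n$, the case $n=1$ being clear. Let $n\geq2$. Let $\Phi$ be the right-hand side, and write $g_k=g_k(\sigma)$.

Every proper face of $\sigma$ has $g$-polynomial $1$. So the first equation of \eqref{eq:pde} becomes
\[
\cD_n\gamma(\sigma)=\sum_{\dim\tau=1}\gamma(\sigma/\tau)+M(\sigma;u).
\]
Setting $v=0$ and comparing coefficients gives McMullen's formula
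\[
\sum_{\dim\tau=1}g_k(\sigma/\tau)=(n-k)g_k+(k+1)g_{k+1}\qquad\text{for }k<(n-1)/2.
\]
Each $\sigma/\tau$ is again the cone over a simplicial polytope. By the induction hypothesis,
\[
\cD_n\gamma(\sigma)=\sum_{k<(n-1)/2}\big((n-k)g_k+(k+1)g_{k+1}\big)S_{k,n-1-k}+M(\sigma;u).
\]
By Lemma~\ref{l:S}, this is $\cD_n\Phi$. Here, if $n=2k+1$, the term $(n-k)g_kS_{k,k}$ of $\cD_n\Phi$ matches $M(\sigma;u)$.

The difference $\gamma(\sigma)-\Phi$ has degree less than $n/2$. Hence $(x-y)^n(\gamma(\sigma)-\Phi)$ is a polynomial in $x$ and $y$ that vanishes at $x=y$. By \eqref{eq:chainrule} it does not depend on $x$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixed}]
The polynomial and its formal properties are given by Propositions~\ref{p:expansion} and~\ref{p:specializations}. Case~(1) is Corollary~\ref{c:one}, and case~(2) is Proposition~\ref{p:top}. Case~(3) follows from Proposition~\ref{p:simplicial} and Theorem~\ref{t:karu} for simplicial polytopes, and then by duality for simple ones.
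\end{proof}

\section{The \texorpdfstring{$Z$}{Z}-polynomial}\label{sec:Z}

The coefficients $\gamma_{a,2}$ are not covered by Theorem~\ref{t:mixed}, but we can bound them from below.

\begin{lem}\label{l:two}
For every cone $\sigma$ and every $a\geq0$, we have
\[
2\gamma_{a,2}\geq-\sum_{j\leq a}(n-2j-1)\gamma_{j,1},\qquad
2\gamma_{2,a}\geq-\sum_{j\leq a}(n-2j-1)\gamma_{1,j}.
\]
\end{lem}

\begin{proof}
Corollary~\ref{c:one}, applied to the faces and quotients of $\sigma$, shows that $\rho_{j,1}(\sigma)\geq0$. The first inequality then follows from Proposition~\ref{p:recursion}. The second is the first one for $\sigma^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Recall that $\gamma_i=\sum_{a+b=i}\gamma_{a,b}$, and that $\gamma_i=0$ for $i\geq n/2$.

If $a+b\leq3$, then $\min(a,b)\leq1$. So Theorem~\ref{t:mixed} shows that $\gamma_1,\gamma_2,\gamma_3$ and $\gamma_{\lfloor d/2\rfloor}$ are nonnegative. If $d\leq9$, these are all the $\gamma_i$ other than $\gamma_0=1$. Together with case~(3) of Theorem~\ref{t:mixed} and multiplicativity, this proves part~(1) and the first claim of part~(3).

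It remains to prove $Z_{k-1}\leq Z_k$ for $n\geq11$ and $k\leq5$, and for $(n,k)=(12,6)$. Put $\beta(m,j)=\binom mj-\binom m{j-1}$, which is nonnegative for $j\leq m/2$. Then
\begin{equation}\label{eq:diff}
Z_k-Z_{k-1}=\sum_{i\leq k}\beta(n-2i,k-i)\,\gamma_i,
\end{equation}
which settles $k\leq3$. Define the nonnegative numbers
\[
R=(n-5)\gamma_3+2(n-3)\gamma_2+(n-1)\gamma_1,\qquad T=\gamma_{3,1}+\gamma_{1,3}.
\]
Adding the two inequalities of Lemma~\ref{l:two}, first for $a=2$ and then for $a=3$, and using Corollary~\ref{c:one}, we get
\begin{equation}\label{eq:45}
\gamma_4\geq T-\frac R4,\qquad\gamma_5\geq-\frac{n-7}{2}\,T-\frac R2.
\end{equation}
The terms of \eqref{eq:diff} with $i\leq3$ sum to at least $\lambda R$, provided that
\begin{equation}\label{eq:lambda}
\begin{gathered}
\lambda(n-5)\leq\beta(n-6,k-3),\qquad 2\lambda(n-3)\leq\beta(n-4,k-2),\\
\lambda(n-1)\leq\beta(n-2,k-1).
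\end{gathered}
\end{equation}
In each remaining case, we find $\lambda$ satisfying \eqref{eq:lambda} such that the terms with $i\geq4$ sum to at least $-\lambda R$.

Suppose $k=4$. By \eqref{eq:45}, we may take $\lambda=1/4$. The right-hand sides of \eqref{eq:lambda} are
\[
n-7,\qquad\frac{(n-4)(n-7)}2,\qquad\frac{(n-2)(n-3)(n-7)}6,
\]
so \eqref{eq:lambda} holds for $n\geq11$.

Suppose $k=5$ and $n\geq13$. By \eqref{eq:45},
\[
\gamma_5+(n-9)\gamma_4\geq\frac{n-11}{2}\,T-\frac{n-7}{4}\,R,
\]
so we take $\lambda=(n-7)/4$. Then \eqref{eq:lambda} becomes
\begin{align*}
(n-5)(n-7)&\leq2(n-6)(n-9),\\
3(n-3)(n-7)&\leq(n-4)(n-5)(n-9),\\
6(n-1)(n-7)&\leq(n-2)(n-3)(n-4)(n-9).
\end{align*}
The first inequality says $n^2-18n+73\geq0$, which is true. The second follows from $(n-3)(n-7)\leq(n-4)(n-5)$ and $3\leq n-9$. The third follows from $(n-1)(n-7)\leq(n-2)(n-3)$ and $6\leq(n-4)(n-9)$.

Finally, suppose $n\in\{11,12\}$ and $k\geq5$. Here $\gamma_5\geq0$ by Proposition~\ref{p:top}, and $\gamma_6=0$. So we may take $\lambda=\beta(n-8,k-4)/4$. The table verifies \eqref{eq:lambda}.
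\[
\begin{array}{c|c|c|c}
(n,k)&\lambda&\text{left-hand sides}&\text{right-hand sides}\\ \hline
(11,5)&1/2&3,\ 8,\ 5&5,\ 14,\ 42\\
(12,5)&3/4&21/4,\ 27/2,\ 33/4&9,\ 28,\ 90\\
(12,6)&1/2&7/2,\ 9,\ 11/2&5,\ 14,\ 42
\end{array}
\]
This proves parts~(2) and~(3).
\end{proof}

Combining Theorem~\ref{t:main} with \cite{FR25} gives new cases of Stanley's conjecture. They include the non-polytopal example of \cite{Dob17}.

\begin{cor}
If $P$ is simple, simplicial, or of dimension at most $11$, then the poset of intervals of its face lattice has a unimodal toric $h$-polynomial.
\end{cor}

\begin{remark}
Nonnegativity of all $\gamma_{a,b}$ would give $\gamma$-positivity of the $Z$-polynomial of every polytope. We have not proved this. The first case left open is $\gamma_{2,2}$ for $10$-polytopes. By Proposition~\ref{p:recursion}, what is missing is an analogue of Proposition~\ref{p:hodge} for $b\geq2$.
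\end{remark}

\end{document}
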